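\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
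\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tW}{\mathsf W}
\newcommand{\tS}{\mathsf S}
\newcommand{\tH}{\mathsf H}
\newcommand{\tK}{\mathsf K}

\title[Gradings on filtered simple Lie algebras of Cartan type]{Gradings by arbitrary groups on filtered simple Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the gradings by arbitrary groups on all finite-dimensional simple Lie algebras of Cartan type over an algebraically closed field of characteristic $p>3$. For $p>5$, these are all the nonclassical simple Lie algebras. The main case is that of the non-graded special and Hamiltonian algebras. Using automorphism group schemes and the Cartier operator, we attach to each grading an explicit object of semilinear algebra, prove that it is a complete invariant, and determine which objects occur. It follows that gradings by a cyclic group of order $p$ can depend on arbitrarily many parameters, in contrast with the classical case. We also find all algebras of Cartan type with finitely many fine gradings. The non-graded ones form two series, whose gradings we list.
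\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field $K$. To \emph{grade} $L$ by a group $G$ is to write $L=\bigoplus_{g\in G}L_g$ so that $[L_g,L_h]\subseteq L_{gh}$. Gradings by a fixed group are considered up to \emph{isomorphism}, that is, up to the action of $\Aut L$. A grading with no proper refinement is \emph{fine}. Fine gradings are considered up to \emph{equivalence}, which also allows the components to be relabelled. The general theory can be found in \cite{EK}.

Over $\mathbb C$, the gradings by a finite cyclic group are given by Kac coordinates \cite[Ch.~8]{Kac}. Kochetov and Yadav \cite{KY} extended this description to the classical simple Lie algebras in every characteristic. In characteristic $p>3$, the remaining simple Lie algebras are the filtered algebras of Cartan type and, for $p=5$, the Melikyan algebras \cite{PS}. The former include the algebras $W(m;\underline n)$, $S(m;\underline n)^{(1)}$, $H(m;\underline n)^{(2)}$ and $K(m;\underline n)^{(1)}$, traditionally called \emph{graded}. They also include filtered deformations of the special and Hamiltonian algebras, called \emph{non-graded}. All continuous families of simple Lie algebras consist of non-graded algebras, apart from finitely many members.

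The automorphism group scheme of an algebra of Cartan type is not smooth, so the method of \cite{KY} does not apply. Bahturin and Kochetov \cite{BK} classified the gradings on $W(m;\underline1)$, $S(m;\underline1)^{(1)}$ and $H(2;\underline1)^{(2)}$. McGraw \cite{McG} described the gradings on graded algebras of Cartan type by groups without $p$-torsion. Tori, which correspond to gradings by elementary abelian $p$-groups, were studied for the restricted algebras (see \cite[\S7.5]{St}) and for $W(m;\underline n)$ \cite{Kuz}. For non-graded algebras, particular gradings were constructed, for instance, by Block \cite{Bl} and by Caranti and Mattarei \cite{CM}, who used them to build thin Lie algebras.

Our aim is to classify the gradings by all groups on the non-graded algebras. The argument treats all algebras of Cartan type together, so for $p>5$ it covers every nonclassical simple Lie algebra. We prove that the isomorphism classes of $G$-graded simple Lie algebras of Cartan type are in bijection with those of certain \emph{$G$-data} (Theorem~\ref{thm:main}). A $G$-datum consists of an elementary abelian $p$-subgroup $P$, a space $U$ graded by $G/P$, a surjection $U\to K\otimes P$, a semilinear relation on $U$, and a class of pairs of exterior forms. The dimension of $U$ is about $\log_p\dim L$, and the graded algebra is recovered from its datum by explicit formulas.

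As in \cite{KY}, the answer is a set of orbits, but here it is usually infinite, and we do not list normal forms for the orbits in general. Families of gradings by noncyclic groups are familiar from the Zassenhaus algebras. We show that on non-graded algebras even the $\Z_p$-gradings can depend on arbitrarily many parameters (Theorem~\ref{thm:cyclic}). We also prove that an algebra of Cartan type has finitely many fine gradings if and only if it is one of the algebras treated in \cite{BK} or belongs to one of two non-graded series (Theorem~\ref{thm:finite}). For these two series we list all gradings and all fine gradings (Proposition~\ref{prop:lists}).

The closest earlier work is Skryabin's classification of Hamiltonian forms \cite{Sk86}, which corresponds to the trivial group $G$. From it we take the idea of describing a form by its value at the origin and its cohomology class. In the presence of a grading, we apply this idea to K\"ahler forms, and we encode the divided power structure by closed $1$-forms, to be normalized together with the volume or Hamiltonian form. The normalization is an algebraic version of Moser's argument \cite{Mo}. Forms of the second kind and contact forms are reduced to closed forms by an analogue of symplectization.

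Section~\ref{sec:prelim} recalls the algebras of Cartan type. In Section~\ref{sec:aut}, we show that their gradings come from gradings on the coefficient algebra. Section~\ref{sec:forms} introduces the symbol of a homogeneous closed form and proves the normalization result. The classification is obtained in Section~\ref{sec:class} and applied in Section~\ref{sec:appl}.

From now on, $K$ is algebraically closed of characteristic $p>3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradings and group schemes}
The support of a grading on a simple Lie algebra generates a finitely generated abelian group. We therefore assume that $G$ is such a group and write it additively. The $G$-gradings on a finite-dimensional algebra $A$ correspond to the morphisms from the Cartier dual $G^D$ to the group scheme $\bAut A$. Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroupschemes, whose character groups are the \emph{universal groups} of these gradings \cite[\S\S1.2--1.4]{EK}. A homomorphism $G\to G'$ turns a $G$-grading into a $G'$-grading, said to be \emph{induced} from it.

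\subsection{Simple Lie algebras of Cartan type}
A \emph{truncated algebra} is an algebra $R\cong K[z_1,\dots,z_N]/(z_1^p,\dots,z_N^p)$. We denote its maximal ideal by $\fm$ and put $U=\fm/\fm^2$. For an element $w$ of an $R$-module $M$, we write $w(0)$ for its image in $M/\fm M$. Thus $f(0)\in K$ and $df(0)\in U$ for $f\in R$, while $Z(0)\in U^*$ for $Z\in\Der R$. Note that $f^p=f(0)^p$.

The divided power algebra $\mathcal O(m;\underline n)$ is truncated, with the $N=\sum n_i$ generators $z_{ij}=x_i^{(p^j)}$, $0\le j<n_i$. Its partial derivatives $\partial_1,\dots,\partial_m$ satisfy
\begin{equation}\label{eq:z}
\partial_i z_{ij}=-z_{i,j-1}^{p-1}\,\partial_i z_{i,j-1}\qquad(j\ge1)
\end{equation}
and freely generate the module $W(m;\underline n)$. A \emph{Witt pair} is a pair $(R,W)$, $W\subseteq\Der R$, isomorphic to some $(\mathcal O(m;\underline n),W(m;\underline n))$. Such an $R$ has no nonzero proper $W$-stable ideal. Put $V=W/\fm W\subseteq U^*$. The annihilator $U'\subseteq U$ of $V$ is spanned by the $z_{ij}$ with $j\ge1$. Let $\Omega_W$ be the de Rham complex $\bigwedge_R\Hom_R(W,R)$. Its cohomology is the exterior algebra on the classes of the forms $x_i^{(p^{n_i}-1)}dx_i$ \cite[Prop.~1.9]{Sk86}.

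The simple Lie algebras of Cartan type are the last terms $L$ of the derived series of the following algebras $\widetilde L$.

\emph{Type $\tW$.} Here $\widetilde L=W$.

\emph{Types $\tS$ and $\tH$.} Let $k=m\ge3$ in type $\tS$, and $k=2$ in type $\tH$. Let $\theta\in\Omega^1_W$ be closed and put $d_\theta=d+\theta\wedge{}$. Let $\omega\in\Omega_W^k$ satisfy $d_\theta\omega=0$ and be \emph{nondegenerate}, in the sense that contraction with $\omega(0)$ is a bijection $V\to\bigwedge^{k-1}V^*$. Then
\[
\widetilde L=\{Y\in W\mid Y\omega+\theta(Y)\omega=0\}.
\]
For a unit $u\in R$, the pair $(\theta-du/u,\,u\omega)$ defines the same algebra. If $\theta$ is \emph{logarithmic}, i.e., of the form $du/u$, we always take $\theta=0$ and speak of the \emph{first kind}, or of types $\tS_1$ and $\tH_1$. Otherwise we speak of the \emph{second kind}, or of types $\tS_2$ and $\tH_2$. (The usual notation for $(\theta,\omega)$ is $\hat u\omega$, where $\hat u$ is a divided power series with $d\hat u/\hat u=\theta$.)

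\emph{Type $\tK$.} Let $m\ge3$ and let $\beta\in\Omega^1_W$ be a \emph{contact form}: $\beta(0)\ne0$ and $d\beta(0)$ is nondegenerate on $\Ker\beta(0)$. Then $\widetilde L=\{Y\in W\mid Y\beta\in R\beta\}$.

We use the following known facts; see \cite[Chs.~4 and~6]{St} for the first two, \cite{Sk86} for the third and \cite[Thm.~7.1.2]{St} for the last. Here $X$ is the letter $W$, $S$, $H$ or $K$ of the type.
\begin{enumerate}
\item[(C1)] $L$ is simple. Its standard filtration has $L_{(0)}=L\cap\fm W$, and $X(m;\underline n)^{(\infty)}\subseteq\gr L\subseteq X(m;\underline n)$ for a suitable ordering of $\underline n$.
\item[(C2)] Isomorphisms between these algebras preserve the standard filtrations, and hence $X$ and $m$.
\item[(C3)] Every contact form is the standard one, up to a unit factor and an isomorphism of Witt pairs.
\item[(C4)] The derivations of negative degree of $X(m;\underline n)^{(\infty)}$ span a space of dimension $N$. It is spanned by the inner ones and the $\ad\partial_i^{p^j}$ with $0<j<n_i$.
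\end{enumerate}
By (C1), $RL=W$ and the $L_{(0)}$-module $V=L/L_{(0)}$ has no nonzero invariants. In types $\tS$ and $\tH$, the image of $L_{(0)}$ in $\mathfrak{gl}(V)$ is $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$, respectively.

In types $\tS$ and $\tH$, each $\gamma\in\Omega_W^{k-2}$ defines an element $X_\gamma\in\widetilde L$ by $\iota_{X_\gamma}\omega=d_\theta\gamma$. Cartan's formulas give
\begin{equation}\label{eq:bracket}
[Y,Z]=X_{\iota_Y\iota_Z\omega}\qquad(Y,Z\in\widetilde L).
\end{equation}
In type $\tK$, we put $k=2$ and, for $\gamma\in R$, let $X_\gamma$ be the unique element of $\widetilde L$ with $\beta(X_\gamma)=\gamma$. In all three types, every element of $L$ is some $X_\gamma$, and
\begin{equation}\label{eq:X}
X_{f\gamma}=fX_\gamma+\pi_\gamma(df),\qquad [Y,X_\gamma]=X_{Y\gamma+h_Y\gamma}\qquad(f\in R,\ Y\in\widetilde L).
\end{equation}
Here $h_Y\in R$, and $\pi_\gamma\colon\Omega_W^1\to W$ is an $R$-linear map with $\xi(\pi_\gamma\xi)=0$ for all $\xi$. It is nonzero at $0$ if $\gamma(0)\ne0$.

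Let $\jmath\colon L_{(0)}\to\fm W/\fm^2W=U\otimes V$ be the natural map. For $\zeta\in U^*$, put $c_\zeta=(\zeta\otimes1)\jmath\colon L_{(0)}\to V$, so that
\[
[Z,Y](0)=c_{Z(0)}(Y)\qquad(Z\in\Der R,\ Y\in L_{(0)}).
\]
Let $\cL$ be the restricted subalgebra of $\Der R$ generated by $L$, and let $\cL_0=\{Z\in\cL\mid Z(0)=0\}$.

\begin{lemma}\label{lem:jets}
\begin{enumerate}
\item[(1)] In types $\tS$, $\tH$ and $\tK$, every $X_\gamma$ lies in $L+\fm^3W$.
\item[(2)] The image of $\jmath$ contains $U'\otimes V$, and $c_\zeta\ne0$ for $\zeta\neq0$.
\item[(3)] $\cL/\cL_0=U^*$, and $R$ is isomorphic to the coinduced $\cL$-module algebra $\Hom_{u(\cL_0)}(u(\cL),K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $Y\in L$ with $Y(0)\ne0$. The derivative along $Y(0)$ maps $S^{i+1}U$ onto $S^iU$ for $i\le3$, because $p>4$. Hence $Y+h_Y$ maps $\Omega_W^{k-2}$ onto $\Omega_W^{k-2}/\fm^4\Omega_W^{k-2}$. Since $L$ is an ideal of $\widetilde L$, the claim follows from \eqref{eq:X}.

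(2) This is clear in type $\tW$. In the other types, let $z=z_{ij}$ with $j\ge1$. Then $X_{z\gamma}\equiv zX_\gamma$ modulo $\fm^{p-1}W$ by \eqref{eq:z}, so (1) gives the first assertion. If $c_\zeta=0$, it follows that $\zeta\in V$. Then $\zeta$ is $L_{(0)}$-invariant, hence zero.

(3) Sending $f\in R$ to the functional $D\mapsto(Df)(0)$ is a homomorphism of $\cL$-module algebras. Its kernel is a $W$-stable ideal, hence zero. The target has dimension $p^{\dim\cL/\cL_0}\le p^N=\dim R$, so equality holds.
\end{proof}

\section{Automorphism group schemes}\label{sec:aut}

Let $\bH\subseteq\bAut R$ be the stabilizer of the subspace $L\subseteq\Der R$. We show that $\bH=\bAut L$. This is due to Waterhouse \cite{Wat} in type $\tW$, and is proved in \cite{BK} for the restricted algebras of types $\tS$ and $\tH$. Isomorphisms and forms of general algebras of Cartan type were studied by Skryabin \cite{Sk91}. We claim no priority for the statement, but give a direct proof.

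In this section, $B$ is a finite-dimensional local commutative $K$-algebra with maximal ideal $\fm_B$, and a subscript $B$ on $R$ or $L$ denotes extension of scalars. Evaluation at $0$ is extended $B$-linearly.

\subsection{First reductions}

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item[(1)] The morphism $\bH\to\bAut L$ is a closed embedding.
\item[(2)] An automorphism of $L_B$ that preserves $L_{(0)}\otimes B$ lies in $\bH(B)$. Every isomorphism between two algebras of Cartan type is induced by a unique isomorphism of their truncated algebras.
\item[(3)] $\Der L$ is the normalizer of $L$ in $\Der R$.
\item[(4)] Every algebra homomorphism $R\to B$ has the form $f\mapsto\sigma(f)(0)$ for some $\sigma\in\bH(B)$ with $\sigma\equiv1$ modulo $\fm_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an $R$-basis of $W$ inside $L$. An automorphism that commutes with $L$ fixes the coordinates of all elements of $L$ in this basis. These coordinates generate $R$ by Lemma~\ref{lem:jets}(2).

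(2) By (1), $\cL$ is the restricted subalgebra of $\Der L$ generated by $\ad L$. By Lemma~\ref{lem:jets}(2), $\cL_0$ is the stabilizer of $L_{(0)}$ in $\cL$. So Lemma~\ref{lem:jets}(3) constructs $R$ from the pair $(L,L_{(0)})$, in a way that commutes with extension of scalars. This and (C2) give both assertions.

(3) Filter $\Der L$ using the standard filtration of $L$. Then $\gr\Der L$ embeds in $\Der\gr L$. The latter embeds in $\Der X(m;\underline n)^{(\infty)}$, because this characteristic ideal has zero centralizer by (1). By (C4), the stabilizer of $L_{(0)}$ has codimension at most $N$ in $\Der L$. It meets $\cL$ in a subspace of codimension $N$, so together with $\cL$ it spans $\Der L$. Now apply (2) over the dual numbers.

(4) The subgroupscheme of height one in $\bH$ with Lie algebra $\cL$ is represented by the truncated algebra $u(\cL)^*$. The inclusion $R\subseteq u(\cL)^*$ is injective on cotangent spaces by Lemma~\ref{lem:jets}(3). So the generators of $R$ are part of a minimal set of generators of $u(\cL)^*$, and every homomorphism $R\to B$ extends to $u(\cL)^*$.
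\end{proof}

It remains to find, for an automorphism of $L_B$, the point $R\to B$ to which it moves the origin. Let $\Delta$ be the kernel of the multiplication $R_B\otimes_BR_B\to R_B$. It is generated by the elements $\delta f=f\otimes1-1\otimes f$.

\begin{lemma}\label{lem:point}
Let $\ell\colon R_B\to B$ be a $B$-linear map such that $\ell\otimes\ell$ vanishes on $\Delta^3$. Suppose that $\ell(x)\notin\fm_B$ and $\ell(x^2)\in\fm_B$ for some $x\in\fm$. Then there is a homomorphism of $B$-algebras $\chi\colon R_B\to B$ with the following properties.
\begin{enumerate}
\item[(1)] $\ell$ vanishes on $(\Ker\chi)^3$.
\item[(2)] If the reduction of $\ell$ modulo an ideal $J$ vanishes on $(\Ker\chi_0)^2$ for a homomorphism $\chi_0\colon R_{B/J}\to B/J$, then $\chi$ reduces to $\chi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $\ell$ by $f\mapsto\ell(uf)$ for a unit $u$. Taking for $u$ a multiple of $\ell(x)-\ell(1)x$, we arrange that $\ell(1)=0$ and $\ell(x)=1$. Replacing $x$ by $x-\ell(x^2)/2$, we also get $\ell(x^2)=0$. By hypothesis,
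\[
[f,g,h;w]:=(\ell\otimes\ell)\bigl(\delta f\,\delta g\,\delta h\,(w\otimes1)\bigr)=0.
\]
The equation $[x,x,x;w]=0$ reads $3\ell(x^2w)+\ell(w)\ell(x^3)=0$. With $w=x$ it gives $\ell(x^3)=0$, and then $\ell(x^2w)=0$ for all $w$.

Put $\chi(f)=\ell(xf)$. Then $[x,x,h;w]=-2(\chi(hw)-\chi(h)\chi(w))$, so $\chi$ is a homomorphism. For $g,h,w\in\Ker\chi$ we have $[x,g,h;w]=-\ell(ghw)$, which proves (1).

In (2), we have $\ell(fg)\equiv\chi_0(f)\ell(g)+\ell(f)\chi_0(g)$ modulo $J$. Taking $f=g=x$ gives $\chi_0(x)=0$, and then taking $f=x$ gives $\chi\equiv\chi_0$.
\end{proof}

In the next two lemmas, $L$ has type $\tS$, $\tH$ or $\tK$. By Lemma~\ref{lem:first}(3), we have $\widetilde L\subseteq\Der L\subseteq\Der R$. An automorphism of $L_B$ acts on $\Der L\otimes B$ by conjugation.

\begin{lemma}\label{lem:quadratic}
Let $\psi$ be an automorphism of $L_B$. Let $\gamma\in\Omega_W^{k-2}$ and $y\in\fm$ satisfy $\pi_\gamma(dy)(0)\ne0$, and put $\ell(f)=(\psi(X_{f\gamma})y)(0)$. Then $\ell\otimes\ell$ vanishes on $\Delta^3$.
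\end{lemma}

\begin{proof}
For $Y\in W$, the map $f\otimes g\mapsto[X_{f\gamma},[X_{g\gamma},Y]]$ is a bidifferential operator of total order at most $4$. By \eqref{eq:X}, its symbol of order $4$ is
\[
-\eta(Y)\,\eta(\pi_\gamma\xi)\,\pi_\gamma(\xi+\eta),
\]
where the covectors $\xi$ and $\eta$ stand for the derivatives of $f$ and $g$. The value of the operator at $\delta f_1\cdots\delta f_4\,(w\otimes1)$ is obtained by setting $\eta=-\xi$ in the symbol, polarizing, evaluating at $df_1,\dots,df_4$ and multiplying by $w$. So it is zero.

Let $\sum f_i\otimes g_i\in\Delta^4$. We have shown that $\sum\ad X_{f_i\gamma}\ad X_{g_i\gamma}$ vanishes on $L_B$. Conjugating by $\psi$, we get
\[
\textstyle\sum_i[\psi(X_{f_i\gamma}),[\psi(X_{g_i\gamma}),Y]]=0\qquad(Y\in L).
\]
By Lemma~\ref{lem:jets}(1), we can take $Y\equiv X_{y^3\gamma}\equiv3y^2\pi_\gamma(dy)$ modulo $\fm^3W$. Evaluation at $0$ then gives $6\sum\ell(f_i)\ell(g_i)\,\pi_\gamma(dy)(0)=0$. Hence $\ell\otimes\ell$ vanishes on $\Delta^4$. Finally, the exchange of the two tensor factors fixes $\ell\otimes\ell$ and acts as $-1$ on $\Delta^3/\Delta^4$.
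\end{proof}

Each $c_\zeta$ is a $1$-cocycle of $L_{(0)}$ with values in $V$, since $\zeta=Z(0)$ for some $Z\in\cL$. The coboundaries are the $c_\zeta$ with $\zeta\in V$.

\begin{lemma}\label{lem:cocycle}
Let $c\colon L_{(0)}\to V$ be a $1$-cocycle that vanishes on all $X_\gamma\in L$ with $\gamma\in\fm^3\Omega_W^{k-2}$. Then $c=c_\zeta$ for some $\zeta\in U^*$.
\end{lemma}

\begin{proof}
Every $c_\zeta$ satisfies the hypothesis, so we may subtract such cocycles from $c$.

Consider types $\tS$ and $\tH$. If $Z\in\Ker\jmath$, then \eqref{eq:bracket} gives $Y\cdot c(Z)=c([Y,Z])=0$ for all $Y\in L_{(0)}$, so $c(Z)=0$. Thus $c$ factors through $\jmath$. On $U'\otimes V$ it is a homomorphism of $L_{(0)}$-modules, and $L_{(0)}$ acts trivially on $U'$ by \eqref{eq:z}. By Schur's lemma, $c$ agrees there with some $c_\zeta$. After subtracting it, we have a cocycle of $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. This is a coboundary, because for $p>3$ no weight of $V$ is zero or a root.

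Consider type $\tK$, with $m=2r+1$. By (C3), a scalar multiple of $f\mapsto X_f$ identifies $\widetilde L$ with $R$ under the bracket
\[
[f,g]=D(f)\,\partial_mg-D(g)\,\partial_mf+\{f,g\},\qquad D=2-\textstyle\sum_{i\le2r}x_i\partial_i,
\]
where $\{\ ,\ \}$ is the standard Poisson bracket in $x_1,\dots,x_{2r}$. The algebra $L$ is spanned by all monomials except possibly the top one \cite[\S4.2]{St}. Let $x,x'$ range over $x_1,\dots,x_{2r}$, and let $z,z'$ range over the $z_{ij}$ with $j\ge1$. The monomials of $L_{(0)}$ outside $\fm^3$, with their eigenvalues for $\ad x_m$, are
\[
\begin{array}{cccccccc}
x_m&z&xx'&xx_m&x_m^2&zx&zx_m&zz'\\
0&-2&0&1&2&-1&0&-2.
\end{array}
\]
On $V$, the eigenvalues are $-1$ (on the classes of the $x$) and $-2$ (on the class of $1$). Subtracting a coboundary, we get $c(x_m)=0$. Then $c$ preserves eigenvalues, so it can be nonzero only on the monomials $z$, $zx$ and $zz'$. In particular, it commutes with the symplectic algebra spanned by the $xx'$. By Schur's lemma, after subtracting some $c_\zeta$ with $\zeta(x_1)=\dots=\zeta(x_m)=0$, we have $c(zx)=0$ and still $c(x_m)=0$. Modulo $\fm^3$,
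\[
[zx_1,z'x_{r+1}]\equiv\pm zz',\qquad [xx_m,z]\equiv-2zx .
\]
The first relation gives $c(zz')=0$. The second gives $xx_m\cdot c(z)=0$. Since $c(z)$ is a multiple of the class of $1$ and $[xx_m,1]=-2x$, we get $c(z)=0$.
\end{proof}

\subsection{Transfer of gradings}

\begin{theorem}\label{thm:aut}
For every simple Lie algebra $L$ of Cartan type, the morphism $\bH\to\bAut L$ is an isomorphism.
\end{theorem}

\begin{proof}
By \cite{Wat}, we may exclude type $\tW$. By Lemma~\ref{lem:first}(1), it suffices to show that every automorphism $\psi$ of $L_B$ lies in $\bH(B)$. We use induction on $\dim B$. The case $B=K$ is Lemma~\ref{lem:first}(2), so we may assume that $\psi\equiv1$ modulo $\fm_B$. Choose $0\ne\epsilon\in\fm_B$ with $\epsilon\fm_B=0$, and put $J=K\epsilon$. Modulo $J$, the automorphism $\psi$ is given by some $\sigma_0\in\bH(B/J)$. Put $\chi_0(f)=\sigma_0(f)(0)$.

Take $\gamma$, $y$ and $\ell$ as in Lemma~\ref{lem:quadratic}. For $f\in\fm$, we have $\ell(f)\equiv-df(\pi_\gamma(dy))(0)$ modulo $\fm_B$, so Lemma~\ref{lem:point} applies. Modulo $J$, we have $\ell(f)\equiv\chi_0(X_{f\gamma}(\sigma_0^{-1}y))$, which vanishes for $f\in(\Ker\chi_0)^2$ by \eqref{eq:X}. Hence $\chi_0$ lifts to a homomorphism $R\to B$. Represent it by $\sigma\in\bH(B)$ as in Lemma~\ref{lem:first}(4). Replacing $\psi$ by $\psi\sigma^{-1}$, we may assume that $\chi_0(f)=f(0)$. Then $\sigma_0$ preserves $L_{(0)}\otimes B/J$, so
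\[
\psi(Y)(0)=\epsilon\,c(Y)\qquad(Y\in L_{(0)})
\]
for a linear map $c\colon L_{(0)}\to V$. It is a cocycle, since $\psi$ preserves brackets.

Apply Lemma~\ref{lem:point} to the new $\psi$. The resulting $\chi$ maps $\fm$ into $J$, while $\ell(\fm^2)\subseteq\fm_B$. As $J\fm_B=0$, we get
\[
\ell(fgh)=\ell\bigl((f-\chi(f))(g-\chi(g))(h-\chi(h))\bigr)=0\qquad(f,g,h\in\fm).
\]
The left side is bilinear in $(\gamma,y)$, and the condition $\pi_\gamma(dy)(0)\ne0$ defines a nonempty open set of pairs. So $\ell(\fm^3)=0$ for all $\gamma$ and $y$, and $c$ satisfies the hypothesis of Lemma~\ref{lem:cocycle}. Therefore $c=c_{Z(0)}$ with $Z\in\cL$. Now $(1-\epsilon\ad Z)\psi$ preserves $L_{(0)}\otimes B$, and Lemma~\ref{lem:first}(2) completes the proof.
\end{proof}

\begin{corollary}\label{cor:transfer}
\begin{enumerate}
\item[(1)] Every $G$-grading on $L$ comes from a unique $G$-grading on $R$. The gradings on $R$ that occur are those for which $W$ is graded and the defining forms can be chosen homogeneous, with $\theta$ of degree $0$. For the first kind, one can keep $\theta=0$.
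\item[(2)] The isomorphisms of $G$-graded algebras $L\to L'$ come from the graded isomorphisms $\sigma\colon(R,W)\to(R',W')$ that respect the defining forms. This means that, for some unit $u\in R'$, we have $u\,\sigma\omega=\omega'$ and $\sigma\theta=\theta'+du/u$ in types $\tS$ and $\tH$, and $u\,\sigma\beta=\beta'$ in type $\tK$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:aut}, gradings on $L$ correspond to gradings on $R$ for which $L$ is a graded subspace of $\Der R$. We recover the defining forms from this subspace. First, $W=RL$. Let $\mathfrak p\subseteq\End_RW$ be the $R$-module of all operators $\sum f_i\ad Y_i$ with $Y_i\in L$ and $\sum f_iY_i=0$. Expanding the elements of $L_{(0)}$ in an $R$-basis chosen in $L$, we see that the image of $\mathfrak p$ in $\mathfrak{gl}(V)$ contains that of $L_{(0)}$.

In type $\tS$, we have $R\omega=\Omega_W^m$. In type $\tH$, the module $\mathfrak p$ annihilates $\omega$, so $\mathfrak p=\mathfrak{sp}(W,\omega)$ by Nakayama's lemma. Hence $R\omega$ is the set of $2$-forms annihilated by $\mathfrak p$. In type $\tK$, the module $\mathfrak p$ preserves $\Ker\beta$, and Nakayama's lemma gives $\Ker\beta=[\mathfrak p,\mathfrak p]W$.

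Thus $R\omega$ and $R\beta$ are graded, so they have homogeneous generators, and they are respected by isomorphisms. The form $\theta$ is determined by $Y\omega=-\theta(Y)\omega$ for $Y\in L$, so it has degree $0$ when $\omega$ is homogeneous. If $\theta=0$, then $K\omega$ is the space of $L$-invariants in $R\omega$, so it is graded. Together with Lemma~\ref{lem:first}(2), this proves that the stated conditions are necessary. They are clearly sufficient.
\end{proof}

\section{Linear data attached to closed forms}\label{sec:forms}

\subsection{Frames}
Let $R$ be a $G$-graded truncated algebra and put $P=\{g\in G\mid R_g\not\subseteq\fm\}$. Since $f^p=f(0)^p$, this is a finite elementary abelian $p$-subgroup. Write $\bar g=g+P$. The ideal $\fm$ is graded for the induced $G/P$-grading, so $U$ is a $G/P$-graded space.

Let $KP$ be the group algebra, with basis $u^q$, $q\in P$. Sending $f\in R_q$ to $f(0)u^q$, and the other components to zero, defines a graded epimorphism $R\to KP$. Its kernel $I$ is spanned by the homogeneous elements of $\fm$. We identify the cotangent space of $KP$ with $P_K=K\otimes_{\F_p}P$ by $du^q(0)=q$. We obtain a surjection $\lambda\colon U\to P_K$, whose kernel is the image of $I$.

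\begin{definition}
A \emph{frame} is a triple $(P,U,\lambda)$, where $P\subseteq G$ is a finite elementary abelian $p$-subgroup, $U$ is a finite-dimensional $G/P$-graded space, and $\lambda\colon U\to P_K$ is a linear surjection that vanishes on $U_{\bar g}$ for $\bar g\ne\bar0$. An \emph{isomorphism} between frames with the same $P$ is a graded linear isomorphism compatible with the maps $\lambda$.
\end{definition}

Given a frame, choose a basis $q_1,\dots,q_s$ of $P$ and lifts $\xi_i\in U_{\bar0}$ of the $q_i$. Choose also a homogeneous basis $\eta_1,\dots,\eta_{N-s}$ of $\Ker\lambda$, and elements $h_j\in G$ with $\deg\eta_j=\bar h_j$. The algebra
\begin{equation}\label{eq:model}
K[u_1,\dots,u_s,y_1,\dots,y_{N-s}]/(u_i^p-1,\;y_j^p),\qquad \deg u_i=q_i,\quad\deg y_j=h_j,
\end{equation}
has the given frame, with $du_i(0)=\xi_i$ and $dy_j(0)=\eta_j$. The next lemma restates the classification of gradings on truncated algebras from \cite{BK}.

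\begin{lemma}\label{lem:frame}
Every graded truncated algebra has generators as in \eqref{eq:model}, for any choice of the $q_i,\xi_i,\eta_j,h_j$ in its frame. Hence every isomorphism of frames is induced by a graded isomorphism of algebras.
\end{lemma}

\begin{proof}
Multiplication by a homogeneous unit with value $1$ does not change the image of an element of $I$ in $U$. So $I_h$ maps onto $(\Ker\lambda)_{\bar h}$ for every $h\in G$. This provides the $y_j$. It also allows us to correct any $u_i\in R_{q_i}$ with $u_i(0)=1$ so that $du_i(0)=\xi_i$. These elements generate $R$ and satisfy the relations, and the dimensions agree.
\end{proof}

\subsection{Symbols}
Let $\Omega$ be the complex of K\"ahler forms on $R$. It is free over $R$, and $\Omega/\fm\Omega=\bigwedge U$. Let $\bZ\subseteq\Omega$ be the algebra of closed forms. The \emph{Cartier operator} is the ring homomorphism $C\colon\bZ\to\bigwedge U$ that has kernel $d\Omega$ and satisfies
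\[
C(\kappa)=\kappa^{1/p}\quad(\kappa\in K),\qquad C(f^{p-1}df)=df(0)\quad(f\in R).
\]
To see that it exists, recall that the cohomology class $[f]$ of $f^{p-1}df$ is additive in $f$ and satisfies $[fg]=f^p[g]+g^p[f]$. So it depends only on $df(0)$, and the resulting map $\bigwedge U\to H(\Omega)$ is bijective by the K\"unneth formula. The operator $C$ commutes with homomorphisms of truncated algebras.

We call the pair $(\alpha(0),C\alpha)$ the \emph{symbol} of a closed form $\alpha$. The possible symbols depend only on the frame. To describe them, extend $\lambda$ to exterior algebras, and let $F$ be the map of $\bigwedge P_K=K\otimes\bigwedge_{\F_p}P$ that raises scalars to the $p$-th power.

\begin{definition}
For $g\in G$, let $\cZ^k_g$ be the set of pairs $(a,b)\in\bigwedge^kU\times\bigwedge^kU$ such that
\begin{enumerate}
\item[(Z1)] $a$ has degree $\bar g$, and $b$ is a sum of elements of degrees $\bar h$ with $ph=g$;
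\item[(Z2)] $\lambda a=F\lambda b$ if $g=0$, and $\lambda a\in g\wedge\bigwedge P_K$ if $0\ne g\in P$.
\end{enumerate}
This is a vector space under $\kappa(a,b)=(\kappa a,\kappa^{1/p}b)$. Put $\cZ=\bigoplus_{k,g}\cZ_g^k$, and extend the two projections to additive maps $a,b\colon\cZ\to\bigwedge U$.
\end{definition}

\begin{lemma}\label{lem:symbol}
The symbol is a linear surjection $\bZ^k_g\to\cZ^k_g$ with kernel $d(I^2\Omega^{k-1})_g$. In particular, $\cZ$ is an algebra under the componentwise exterior product.
\end{lemma}

\begin{proof}
Use the generators \eqref{eq:model}. For sets of indices $A$ and $B$, put $\vartheta_A=\bigwedge_{i\in A}du_i/u_i$, and define $\xi_A$, $\eta_B$ and $dy_B$ similarly. We have the following closed homogeneous forms and their symbols, where $B\ne\varnothing$, $c_j\in P$ and $0\ne q\in P$:
\begin{equation}\label{eq:lifts}
\begin{array}{l@{\qquad}l}
\vartheta_A&(\xi_A,\ \xi_A),\\[2pt]
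\vartheta_A\wedge\bigwedge_{j\in B}y_j^{p-1}dy_j&(0,\ \xi_A\wedge\eta_B),\\[2pt]
\vartheta_A\wedge\bigwedge_{j\in B}d(u^{c_j}y_j)&(\xi_A\wedge\eta_B,\ 0),\\[2pt]
du^q\wedge\vartheta_A&(du^q(0)\wedge\xi_A,\ 0).
\end{array}
\end{equation}
The first two rows give a basis of $H(\Omega)$, of degrees $0$ and $p\sum_{j\in B}h_j$. Hence symbols satisfy (Z1). The image on $KP$ of any form $\alpha$ of degree $g\in P$ is $u^g$ times a linear combination of the $\vartheta_A$. Therefore
\begin{equation}\label{eq:orbit}
\lambda(d\alpha(0))=g\wedge\lambda(\alpha(0)).
\end{equation}
This gives (Z2) for $g\ne0$, and the first row of \eqref{eq:lifts} gives it for $g=0$. The symbols in \eqref{eq:lifts} span $\cZ$, which proves surjectivity.

Forms in $d(I^2\Omega)$ have zero symbol. Conversely, a form in the kernel is $d\alpha$, where $\alpha\in\Omega_g^{k-1}$ and $d\alpha(0)=0$. By \eqref{eq:orbit}, $\alpha(0)$ is the first entry of an element of $\cZ_g^{k-1}$. Subtracting a closed form, we may assume that $\alpha(0)=0$. Then $\alpha\in I\Omega$, since $\alpha$ is homogeneous.

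Modulo $I^2\Omega$, the form $\alpha$ is now a sum of terms $\kappa_{jBA}\,u^qy_j\,dy_B\wedge\vartheta_A$, where $q\in P$ is determined by $g$, $j$ and $B$. The equation $d\alpha(0)=0$ says that, for each $A$, the polynomial form $\sum_{j,B}\kappa_{jBA}\,y_j\,dy_B$ is closed. Its coefficients are linear and $p>2$, so it is the differential of a form with quadratic coefficients, which we may take of degree $\bar g$. Restoring the factors $u^q$ and $\vartheta_A$, we obtain $\gamma\in(I^2\Omega^{k-2})_g$ with $\alpha-d\gamma\in I^2\Omega$.
\end{proof}

\subsection{Systems of closed forms}
A \emph{system} is a tuple $(e_1,\dots,e_l,\omega)$ of closed homogeneous forms, with $e_i\in\Omega^1$ and $\omega\in\Omega^k$, such that the $e_i(0)$ are linearly independent and $\omega(0)$ is nondegenerate on their common kernel in $U^*$. We allow $\omega$ to be absent.

\begin{proposition}\label{prop:moser}
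Let $(e_1,\dots,e_l,\omega)$ and $(e'_1,\dots,e'_l,\omega')$ be systems with the same degrees and the same symbols. Then $R$ has a graded automorphism $\sigma$ such that $\sigma e_i=e_i'$ for all $i$ and $\sigma\omega-\omega'\in\sum e_i'\wedge\Omega$.
\end{proposition}

\begin{proof}
Let $g_i=\deg e_i$ and $g=\deg\omega$. By Lemma~\ref{lem:symbol}, the systems with the given degrees and symbols form an affine space $\mathcal X$ over the vector space
\[
\textstyle\bigoplus_i d(I^2)_{g_i}\oplus d(I^2\Omega^{k-1})_g .
\]
Let $\mathcal U$ be the group of graded automorphisms of $R$ that act trivially on $R/I^2$. Adding to each generator in \eqref{eq:model} an arbitrary element of $I^2$ of the same degree defines such an automorphism. So $\mathcal U$ is smooth, with Lie algebra $(I^2\Der R)_0$. It acts trivially on $U$, hence preserves $\mathcal X$. The vector group $\mathcal N=\bigoplus_i(I^2\Omega^{k-2})_{g-g_i}$ also acts on $\mathcal X$: an element $(\gamma_i)$ adds $\sum e_i\wedge d\gamma_i$ to $\omega$. We obtain an action of $\mathcal N\rtimes\mathcal U$.

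Take any point of $\mathcal X$, denoted again by $(e_i,\omega)$. By Cartan's formula, the differential of its orbit map is $d\circ\Phi$, where
\begin{gather*}
\Phi\colon\Der R\oplus(\Omega^{k-2})^l\to R^l\oplus\Omega^{k-1},\\
\Phi(Z,(\gamma_i))=\bigl((e_i(Z)),\ \iota_Z\omega-\textstyle\sum e_i\wedge\gamma_i\bigr).
\end{gather*}
The map $\Phi$ is $R$-linear. It is surjective modulo $\fm$ by the definition of a system, hence surjective. It remains so after multiplying both sides by $I^2$ and passing to homogeneous components. Thus every orbit map has surjective differential, and every orbit is open. Since $\mathcal X$ is irreducible, there is only one orbit. If $\omega$ is absent, omit $\mathcal N$ and the last component of $\Phi$.
\end{proof}

For example, the symbol of $du/u$ is $(\xi,\xi)$ with $\xi=du(0)/u(0)$. Conversely, let $e$ be a closed $1$-form with $e(0)=Ce$. Adding a logarithmic form, we may assume that $e(0)\ne0$, and then Proposition~\ref{prop:moser} applies with the trivial grading. Hence
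\begin{equation}\label{eq:log}
\text{a closed $1$-form $e$ is logarithmic if and only if $e(0)=Ce$.}
\end{equation}

\subsection{Witt pairs}
Call a graded subspace $E\subseteq\cZ^1$ \emph{admissible} if the three additive maps $a$, $b$ and $a-b$ from $E$ to $U$ are injective. Call a graded subspace $\bE\subseteq\bZ^1$ admissible if the symbol maps it isomorphically onto an admissible $E$. This does not depend on the grading. We assume that $U\ne0$.

\begin{lemma}\label{lem:witt}
\begin{enumerate}
\item[(1)] If $E$ is admissible, then $U$ has a \emph{chain basis}: a basis $z_{ij}$, $0\le j<n_i$, such that the pairs $(z_{ij},z_{i,j-1})$ with $j\ge1$ form a basis of the image of $E$ in $U\times U$.
\item[(2)] Taking annihilators gives a bijection between the admissible subspaces $\bE\subseteq\bZ^1$ and the graded submodules $W\subseteq\Der R$ for which $(R,W)$ is a Witt pair.
\item[(3)] For such $\bE$ and $W$, restriction identifies $\bZ/\bE\bZ$ with the algebra of closed forms in $\Omega_W$.
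\end{enumerate}
\end{lemma}

\begin{proof}
(1) We ignore the grading. The map $\varphi=ba^{-1}$ from $U'=a(E)$ to $U$ is injective and $p^{-1}$-linear, and has no nonzero fixed vector. A bijective $p^{-1}$-linear operator on a nonzero space has such a vector, so $U'\ne U$. By induction on the dimension, applied to $\varphi\colon\varphi^{-1}(U')\to U'$, the space $U'$ has a basis $z_{ij}$, $1\le j<n_i$, such that the vectors with $j\ge2$ span $\varphi^{-1}(U')$ and satisfy $\varphi z_{ij}=z_{i,j-1}$. The vectors $z_{i0}=\varphi z_{i1}$ are linearly independent modulo $U'$. Complete them to a basis by adding chains of length $1$.

(2) On $\mathcal O(m;\underline n)$, consider the closed forms
\[
e_{ij}=dz_{ij}+z_{i,j-1}^{p-1}\,dz_{i,j-1}\qquad(1\le j<n_i),
\]
with symbols $(z_{ij},z_{i,j-1})$. By \eqref{eq:z}, they form an $R$-basis of the annihilator of $W(m;\underline n)$. If $\sum f_{ij}e_{ij}$ is closed, then contracting its differential with $W(m;\underline n)$ shows that the $f_{ij}$ are constants. So, for any graded Witt pair, the closed $1$-forms vanishing on $W$ form an admissible space with annihilator $W$. Conversely, let $\bE$ be admissible. By (1) and Proposition~\ref{prop:moser} for the trivial grading, some isomorphism $R\to\mathcal O(m;\underline n)$ carries $\bE$ onto the span of the $e_{ij}$.

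(3) We have $\Omega_W=\Omega/\bE\Omega$. The algebra $H(\Omega)$ is the exterior algebra on the classes of the $z_{ij}^{p-1}dz_{ij}$. Those with $j<n_i-1$ are the classes of the $e_{i,j+1}$, and the others restrict to $-x_i^{(p^{n_i}-1)}dx_i$. So $H(\Omega)\to H(\Omega_W)$ is onto, with kernel generated by $\bE$. In particular, closed forms lift to closed forms.

Suppose that a closed form restricts to zero. Modulo $\bE\bZ$, it is an exact form $d\alpha$. The restriction of $\alpha$ is closed, so after subtracting a closed form we have $\alpha\in\bE\Omega$. Then $d\alpha\in\bE\bZ$.
\end{proof}

\section{Classification of gradings}\label{sec:class}

\subsection{Witt algebras and algebras of the first kind}

\begin{definition}\label{def:data}
A \emph{$G$-datum of type $\tW$} is a frame $(P,U,\lambda)$ with $U\neq0$, together with an admissible subspace $E\subseteq\cZ^1$. Let $V\subseteq U^*$ be the annihilator of $a(E)$.

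A \emph{$G$-datum of type $\tS_1$ or $\tH_1$} consists, in addition, of an element $g\in G$, called its \emph{degree}, and a line $Kw\subseteq(\cZ/E\cZ)^k_g$ such that the form $a(w)$ on $V$ is nondegenerate. Here $k=\dim V\ge3$ in type $\tS_1$, and $k=2$ in type $\tH_1$.

Two data of the same type and degree are \emph{isomorphic} if some isomorphism of their frames matches the subspaces $E$ and the lines $Kw$.
\end{definition}

A \emph{graded triple} $(R,W,K\omega)$ consists of a graded Witt pair and the line spanned by a closed homogeneous nondegenerate form $\omega\in\Omega_W^k$. It defines a datum: $E$ is the space of symbols of $\bE$, and $w$ is the class of the symbol of a closed homogeneous lift of $\omega$. This class is well defined by Lemma~\ref{lem:witt}(3).

\begin{proposition}\label{prop:triples}
This construction is a bijection from the isomorphism classes of graded triples to those of $G$-data of types $\tS_1$ and $\tH_1$. The same holds for graded Witt pairs and $G$-data of type $\tW$.
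\end{proposition}

\begin{proof}
Given a datum, take $R$ as in \eqref{eq:model}. Use \eqref{eq:lifts} to lift a homogeneous basis of $E$ and a representative of $w$ to closed forms. By Lemma~\ref{lem:witt}(2), we obtain a graded triple with the given datum.

Suppose that two triples have isomorphic data. By Lemma~\ref{lem:frame}, we may assume that they have the same $R$ and the same datum. Choose homogeneous bases of $\bE$ and $\bE'$ with equal symbols, and closed homogeneous lifts of $\omega$ and $\omega'$. The symbol maps $\bE'\bZ$ onto $E\cZ$. So, after rescaling the second lift and adding an element of $\bE'\bZ$, the two lifts have equal symbols. Proposition~\ref{prop:moser} now gives an isomorphism of the triples. For Witt pairs, omit $\omega$.
\end{proof}

\subsection{Algebras of the second kind and contact algebras}
Put $G^+=G\times\Z_p$. For every finite elementary abelian $p$-subgroup $P\subseteq G$, fix a set of representatives for $G/P$ that contains $0$.

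\begin{definition}\label{def:data2}
Consider a $G^+$-datum of type $\tS_1$ or $\tH_1$ whose subgroup has the form $P\times\Z_p$ and whose degree is $(g,1)$, where $g$ is one of the chosen representatives. Let $\tau\colon U\to K$ be the last component of $\lambda\colon U\to P_K\oplus K$. We call it a \emph{$G$-datum}
\begin{itemize}
\item \emph{of type $\tS_2$ or $\tH_2$}, respectively, if $\tau(a(E))\ne0$;
\item \emph{of type $\tK$} if it has type $\tH_1$, $\tau(a(E))=0$ and $\dim V\ge4$.
\end{itemize}
Isomorphisms are those of $G^+$-data.
\end{definition}

Let $L$ be a $G$-graded algebra of one of these three types. Choose homogeneous defining forms by Corollary~\ref{cor:transfer}. Multiplying by a homogeneous unit, we arrange that the degree of $\omega$ or $\beta$ is one of the representatives. Put
\[
R^+=R[v]/(v^p-1),\qquad \deg v=(0,1),\qquad t=v\,\partial/\partial v .
\]
Lift $\theta$ to a closed K\"ahler form of degree $0$, and define
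\begin{equation}\label{eq:cone}
\begin{aligned}
\bE^+&=\bE\oplus K(dv/v-\theta),&\omega^+&=v\omega&&\text{in types $\tS_2$ and $\tH_2$},\\
\bE^+&=\bE,&\omega^+&=d(v\beta)&&\text{in type $\tK$}.
\end{aligned}
\end{equation}
Let $W^+\subseteq\Der R^+$ be the annihilator of $\bE^+$.

\begin{proposition}\label{prop:cone}
$(R^+,W^+,K\omega^+)$ is a $G^+$-graded triple. Taking its datum gives a bijection from the isomorphism classes of $G$-graded algebras of type $\tS_2$, $\tH_2$ or $\tK$ to those of $G$-data of the same type.
\end{proposition}

\begin{proof}
Consider the first line of \eqref{eq:cone} for an arbitrary closed $\theta$. For $e\in\bE$, the two entries of the symbol of $e+\kappa(dv/v-\theta)$ have coefficients $\kappa$ and $\kappa^{1/p}$ at $dv(0)$. Let $\kappa\ne0$. Then neither entry vanishes. By \eqref{eq:log}, they are equal if and only if $\kappa\in\F_p$ and $\theta-e/\kappa$ is logarithmic. So $\bE^+$ is admissible exactly when $\theta$ is not logarithmic in $\Omega_W$.

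The module $W^+$ is generated by the elements $Y+\theta(Y)t$, $Y\in W$. Hence $\Omega_{W^+}=R^+\otimes_R\Omega_W$, with $dv=v\theta$. Thus $v\omega$ is closed and nondegenerate exactly when $d_\theta\omega=0$ and $\omega$ is nondegenerate. In the second line, $W^+=R^+W\oplus R^+t$, and $d(v\beta)=dv\wedge\beta+v\,d\beta$ is nondegenerate exactly when $\beta$ is a contact form. Since $\tau=t(0)$, the datum has the asserted type.

Conversely, take a $G^+$-graded triple with a datum as in Definition~\ref{def:data2}. By Lemma~\ref{lem:frame}, its algebra has the form $R[v]/(v^p-1)$, where $R$ is the sum of the components with degrees in $G\times0$. If $e\in\bE^+$ has degree $(h,i)$, then its Lie derivative along $t$ is $ie=d(e(t))$. Nonzero elements of $\bE^+$ are not exact, so $i=0$ and $e(t)$ is constant. Hence $e-e(t)\,dv/v$ is a closed form on $R$. Let $\bE$ be the kernel of $e\mapsto e(t)$; it is admissible on $R$.

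If $\tau(a(E))\ne0$, then $\bE^+$ is as in the first line of \eqref{eq:cone}, and so is $\omega^+$, because of its degree. Otherwise $\bE^+=\bE$ and $t\in W^+$. Then $\omega^+=d(\iota_t\omega^+)$, and $\iota_t\omega^+=v\beta$ with $\beta\in\Omega_W^1$. So every such triple comes from the construction.

Finally, a graded isomorphism $R^+\to R'^+$ consists of a graded isomorphism $\sigma\colon R\to R'$ and a substitution $v\mapsto uv'$, where $u\in R'_0$ and $u(0)=1$. It is an isomorphism of triples exactly when $\sigma$ and a scalar multiple of $u$ satisfy the conditions of Corollary~\ref{cor:transfer}(2). The unit in that corollary is necessarily homogeneous, and it has degree $0$ by our choice of representatives. So two graded Lie algebras are isomorphic if and only if their triples are. Now apply Proposition~\ref{prop:triples}.
\end{proof}

\subsection{The classification theorem}\label{sec:main}
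The symbol of a form does not depend on the grading. So, if the grading of a triple or a Witt pair is replaced by the one induced by $\nu\colon G\to G'$, its datum changes as follows. The subgroup becomes $\nu(P)$, the map $\lambda$ becomes $\nu\lambda$, all degrees are replaced by their images, and the pairs $(a,b)$ representing $E$ and $w$ stay the same. Taking $G'=0$, or the projection $G^+\to\Z_p$ for the types of Definition~\ref{def:data2}, we obtain a datum for the trivial group, called the \emph{underlying datum}.

\begin{theorem}\label{thm:main}
Let $K$ be algebraically closed of characteristic $p>3$. The isomorphism classes of $G$-graded Lie algebras that are simple of Cartan type are in bijection with the isomorphism classes of $G$-data of types $\tW$, $\tS_1$, $\tH_1$, $\tS_2$, $\tH_2$ and $\tK$. The bijection preserves types. The isomorphism classes of $G$-gradings on a given algebra $L$ correspond to the $G$-data whose underlying datum is isomorphic to that of $L$.
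\end{theorem}

\begin{proof}
By Corollary~\ref{cor:transfer}, the isomorphism classes of $G$-graded algebras of types $\tW$, $\tS_1$ and $\tH_1$ are those of graded Witt pairs and graded triples. The first two assertions therefore follow from Propositions~\ref{prop:triples} and~\ref{prop:cone}. The last one follows by applying them to the trivial group.
\end{proof}

The inverse of the bijection is given by \eqref{eq:model}, \eqref{eq:lifts} and \eqref{eq:cone}. By \cite{PS}, for $p>5$ the theorem applies to every nonclassical finite-dimensional simple Lie algebra.

\begin{remark}\label{rem:trivial}
For the trivial group and the first kind, $\cZ^i=\bigwedge^iU\times\bigwedge^iU$ for $i\ge1$. So $w$ is a pair in $\bigwedge^k(U/a(E))\times\bigwedge^k(U/b(E))$. It records the value at the origin and the cohomology class of $\omega$, which are the invariants used in \cite{Sk86}.
\end{remark}

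\begin{example}
Take type $\tH_1$ with $\underline n=\underline1$, that is, $E=0$. Fix a basis $q_1,\dots,q_s$ of $P$. A datum of degree $g$ is then a $G/P$-graded space $U^*$ with two alternating forms $a,b$ satisfying (Z1), the first nondegenerate, and linearly independent vectors $\tau_1,\dots,\tau_s$ of degree $\bar0$. If $g=0$, one requires $a(\tau_i,\tau_j)=b(\tau_i,\tau_j)^p$. If $0\ne g\in P$, one requires $\sum_{i<j}a(\tau_i,\tau_j)\,g\wedge q_i\wedge q_j=0$. The pair $(a,b)$ may be replaced by $(\kappa^pa,\kappa b)$. The case $b=0$ is the algebra $H(2r;\underline1)^{(2)}$, left open in \cite{BK} for $r>1$, and the algebras with $b\neq0$ are non-graded.
\end{example}

\section{Applications to cyclic and fine gradings}\label{sec:appl}

\subsection{Gradings by elementary abelian groups}\label{sec:recipe}
Fix $L$ and its underlying datum, with $w$ represented by $(a,b)$. Choose a chain basis of $U$ and put
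\[
\mathcal T=\{\zeta\in U^*\mid\zeta(z_{ij})=\zeta(z_{i0})^{p^j}\text{ for all }i,j\}.
\]
Linearly independent elements $\tau_1,\dots,\tau_s\in\mathcal T$ define a frame for the group $\Z_p^s$, in which $P$ is the whole group and $\lambda=(\tau_1,\dots,\tau_s)$. For this frame, $E\subseteq\cZ^1_0$. Choose a degree $g\in P$, which must be $0$ unless $b=0$.

Suppose that (Z2) holds modulo the ideal generated by $\lambda a(E)$. Adding to $a$ an element of $a(E)\wedge\bigwedge U$, we can make it hold exactly. This does not change the underlying datum, since $(a(e)\wedge a',0)=e\cdot(a',0)$ there. By Theorem~\ref{thm:main}, we obtain a $\Z_p^s$-grading on $L$ in types $\tW$, $\tS_1$ and $\tH_1$. In the other three types, we have $\tau\in\mathcal T$ and $b=0$. There we take $\tau_s=\tau$ and $g=(0,\dots,0,1)$, and obtain a $\Z_p^{s-1}$-grading on $L$.

Let $M_n$ be the span of the $z_{ij}$ with $j\le n_i-n$. It is the image of the $(n-1)$-st iterate of the partial map $ba^{-1}$, so it depends only on $E$. Hence the subspace $\lambda(M_n)\subseteq P_K$ is an invariant of the grading.

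\begin{theorem}\label{thm:cyclic}
\begin{enumerate}
\item[(1)] Every special or Hamiltonian algebra of the second kind has infinitely many nonisomorphic gradings by each finite cyclic group of order divisible by $p$.
\item[(2)] Let $L$ be the Hamiltonian algebra in variables $x_1,\dots,x_r$ of height $1$ and $y_1,\dots,y_r$ of height $2$ defined by
\[
\omega=\textstyle\sum_{i=1}^r\bigl(1+x_i^{(p-1)}y_i^{(p^2-1)}\bigr)\,dx_i\wedge dy_i .
\]
Then $L$ has pairwise nonisomorphic $\Z_p$-gradings indexed by the orbits of the finite group $\mathrm{GL}_r(\F_p)$ on $\mathbb P^{r-1}(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It suffices to consider $\Z_p$. Let $n$ be the largest $n_i$ with $\tau(z_{i0})\ne0$. Since $\tau(a(E))\ne0$, we have $n\ge2$. For $\kappa\in K\setminus\F_p$, define $\tau_1\in\mathcal T$ by $\tau_1(z_{i0})=\kappa\tau(z_{i0})$. Then $\lambda=(\tau_1,\tau)$ satisfies
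\[
\lambda(z_{ij})=\tau(z_{i0})^{p^j}(\kappa^{p^j},1).
\]
So $\lambda$ is surjective and $\lambda a(E)\ne0$. The ideal generated by $\lambda a(E)$ contains $\bigwedge^kK^2$, and we obtain a $\Z_p$-grading. Its invariant $\lambda(M_n)=K(\kappa,1)$ determines $\kappa$.

(2) Put $z_i=y_i^{(p)}$. In the underlying datum, $E$ is spanned by the pairs $(z_i,y_i)$, and $w$ is represented by $(\sum x_i\wedge y_i,\sum x_i\wedge z_i)$. An automorphism of this datum acts on the $y_i$ by some matrix $B$. It acts on the $z_i$ by the matrix $B^{(p)}$ of $p$-th powers, and on the $x_i$, modulo the other variables, by some matrix $A$. By Remark~\ref{rem:trivial}, $A^{T}B=\kappa^p$ and $A^{T}B^{(p)}=\kappa$ for some scalar $\kappa\ne0$. Hence $(\kappa B)^{(p)}=\kappa B$, that is, $B\in K^\times\mathrm{GL}_r(\F_p)$.

Every nonzero $\tau_1\in\mathcal T$ defines a $\Z_p$-grading, since (Z2) is vacuous for $s=1$ and $k=2$. The values $\tau_1(y_i)$ are arbitrary. If they are not all zero, the orbit of $(\tau_1(y_1):\dots:\tau_1(y_r))$ is an invariant of the grading, by the previous paragraph.
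\end{proof}

\subsection{Two non-graded series}
Let $R=K[u_1,\dots,u_m]/(u_i^p-1)$, $W=\Der R$ and $\vartheta_i=du_i/u_i$. For $m\ge3$, let $\mathcal S_m$ be the special algebra defined by $\vartheta_1\wedge\dots\wedge\vartheta_m$. For $m=2r\ge2$, let $\mathcal B_r$ be the Hamiltonian algebra defined by $\sum_{i\le r}\vartheta_i\wedge\vartheta_{r+i}$. The latter is one of the algebras of Block \cite{Bl}. It has a basis $e_q$, $0\ne q\in\F_p^{2r}$, with $[e_q,e_{q'}]=\langle q,q'\rangle e_{q+q'}$ for the standard symplectic form with values in $\F_p$.

Both underlying data have $E=0$ and $a=b$. Conversely, if $E=0$ and $b\in K^\times a$, then rescaling $w$ makes $a=b$. So these conditions characterize $\mathcal S_m$ and $\mathcal B_r$ among the algebras of the first kind.

\begin{proposition}\label{prop:lists}
In the following, $P\cong\Z_p^s$ is a subgroup of $G$.
\begin{enumerate}
\item[(1)] The $G$-gradings on $\mathcal S_m$ are classified by $P$, with $s\le m$, and a multiset of $m-s$ elements of $G/P$ whose sum is annihilated by $p-1$. There are $m+1$ fine gradings, with universal groups
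\[
\Z_p^m\qquad\text{and}\qquad\Z_p^s\times\Z^{m-s-1}\times\Z_{p-1}\quad(0\le s<m).
\]
\item[(2)] The $G$-gradings on $\mathcal B_r$ are classified by $P$ and the following:
\begin{itemize}
\item an element $g\in G$ with $(p-1)g=0$;
\item an element $\mu\in\bigwedge^2_{\F_p}P$, up to a factor in $\F_p^\times$, which is zero if $g\ne0$;
\item a multiset of $r-s+\frac12\rank\mu\ge0$ unordered pairs $\{\bar h,\bar g-\bar h\}$ in $G/P$.
\end{itemize}
There are $2r+1$ fine gradings, with universal groups
\[
\Z_p^{2i}\times\Z^{r-i}\quad(1\le i\le r),\qquad\Z_p^s\times\Z^{r-s}\times\Z_{p-1}\quad(0\le s\le r).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize the datum so that $a=b$, which determines $a$ up to a factor in $\F_p^\times$. Then (Z1) says that $a$ has degree $\bar g$ and that $pg=g$. If $g\ne0$, then $g\notin P$ and $\lambda a=0$. If $g=0$, then (Z2) says that $\lambda a$ is defined over $\F_p$.

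(1) The frame is determined by $P$ and the degrees of a homogeneous basis of $\Ker\lambda$. Their sum is $\bar g$. A coset annihilated by $p-1$ contains exactly one element $g$ with $pg=g$. If $s<m$, we can rescale $a$ arbitrarily by rescaling a basis vector of $\Ker\lambda$. If $s=m$, then (Z2) determines $a$ up to $\F_p^\times$. This gives the classification. For $s<m$, we can lift the $m-s$ degrees to elements of $G$ with sum $g$. So the grading is induced from one by $\Z_p^s\times\Z^{m-s}/\langle(p-1,\dots,p-1)\rangle$. For $s=m$, it is induced from one by $\Z_p^m$.

(2) Put $\mu=\lambda a$ and write $\rank\mu=2i$, $s=2i+j$. For a suitable basis of $P$, the components of $\lambda$ form $i$ mutually orthogonal hyperbolic pairs and $j$ vectors orthogonal to all the components. Extend them to a homogeneous symplectic basis of $U^*$. In the dual basis, $\Ker\lambda$ is spanned by $j$ vectors of degree $\bar g$ and $r-i-j$ pairs of degrees $\bar h$ and $\bar g-\bar h$. These unordered pairs are determined by the dimensions of the components of $U$. Together with $P$, $g$ and $\mu$, they determine the datum, and all choices occur.

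If $\mu=0$, the grading is induced from one by $\Z_p^s\times\Z^{r-s}\times\Z_{p-1}$, with the last factor generated by the degree. If $\mu\neq0$, then $g=0$. The grading is then induced from one by $\Z_p^{2(i+j)}\times\Z^{r-i-j}$ with nondegenerate $\mu$, by a homomorphism that kills $j$ generators of order $p$.

In both cases, each listed group is generated by the support of its grading on $R$. By Theorem~\ref{thm:aut}, it defines a diagonalizable subgroupscheme of $\bAut L$. We have shown that every diagonalizable subgroupscheme is conjugate into one of these. None of them is conjugate into another. Indeed, by Section~\ref{sec:main}, passing to a quotient group increases neither $s$ nor the free rank, and preserves each of the conditions $g=0$ and $\mu=0$. So they represent the conjugacy classes of maximal diagonalizable subgroupschemes.
\end{proof}

\subsection{Algebras with finitely many fine gradings}

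\begin{theorem}\label{thm:finite}
For a simple Lie algebra $L$ of Cartan type, the following are equivalent.
\begin{enumerate}
\item[(1)] $L$ has finitely many fine gradings up to equivalence.
\item[(2)] $\Der L$ has finitely many tori up to conjugation by $\Aut L$.
\item[(3)] $L$ has finitely many $\Z_p^3$-gradings up to isomorphism.
\item[(4)] $L$ is isomorphic to $W(m;\underline1)$ with $m\ge1$, to $S(m;\underline1)^{(1)}$ or $\mathcal S_m$ with $m\ge3$, to $H(2;\underline1)^{(2)}$, or to $\mathcal B_r$ with $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A $\Z_p^d$-grading is the same as a $d$-tuple of commuting derivations $Z$ with $Z^p=Z$. A torus is spanned by its finitely many elements with this property, and every grading is induced from a fine one by a homomorphism from its universal group. Hence (1) implies (2), and (2) implies (3). By \cite{BK} and Proposition~\ref{prop:lists}, (4) implies (1).

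Assume (3). By Theorem~\ref{thm:cyclic}(1), $L$ is not of the second kind. We exclude three more cases using the construction of Section~\ref{sec:recipe}.

\emph{Case 1: $E\ne0$.} Let the first chain be a longest one, so that $n_1\ge2$. For $\kappa\in K\setminus\F_p$, let $\tau_1,\tau_2\in\mathcal T$ vanish on the other chains and take the values $1$ and $\kappa$ at $z_{10}$. They are linearly independent. In type $\tK$, we add $\tau_3=\tau$, which is nonzero and vanishes on the first chain. In the other types, we take $g=0$. The quotient of $P_K$ by $\lambda a(E)+Kg$ has dimension at most $1$, so (Z2) holds modulo $\lambda a(E)$. We obtain $\Z_p^2$-gradings whose invariants $\lambda(M_{n_1})$ determine $\kappa$, contrary to (3).

Thus $E=0$, and the line $K\lambda a$ is an invariant of a grading. In the next two cases, $k=2$, $\dim U\ge4$, and we regard $a$ and $b$ as alternating forms on $U^*$. Let $q_1,q_2,q_3$ be the standard basis of $\Z_p^3$.

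\emph{Case 2: $b=0$.} This includes type $\tK$. Take any $\tau_3\ne0$, equal to $\tau$ in type $\tK$. Choose $\tau_1$ with $a(\tau_1,\tau_3)=1$, and $\zeta\ne0$ orthogonal to both. Put $\tau_2=\kappa\tau_1+\zeta$ for $\kappa\in K$. Then $\lambda a=(q_1+\kappa q_2)\wedge q_3$ satisfies (Z2) with $g=q_3$. These gradings are pairwise nonisomorphic, contrary to (3).

\emph{Case 3: $b\notin Ka$.} Choose $\tau_1$ so that the functionals $a(\tau_1,\cdot)$ and $b(\tau_1,\cdot)$ are linearly independent, and $\tau_2$ on which both equal $1$. The functional $a(\tau_2,\cdot)$ is independent of these two, since it does not vanish at $\tau_1$. The solutions $\tau_3$ of the equations
\[
a(\tau_i,\tau_3)=b(\tau_i,\tau_3)^p\qquad(i=1,2)
\]
form a closed subgroup of $U^*$ of codimension at most $2$. The solutions with $a(\tau_1,\tau_3)=a(\tau_2,\tau_3)=0$ lie in the kernels of our three functionals, so they have codimension at least $3$. Hence the pair $(a(\tau_1,\tau_3),a(\tau_2,\tau_3))$ takes infinitely many values. Only $p^2$ solutions lie in $K\tau_1+K\tau_2$, and each of the others defines a $\Z_p^3$-grading with $g=0$. The coefficient of $q_1\wedge q_2$ in $\lambda a$ is $1$, so infinitely many lines $K\lambda a$ occur, contrary to (3).

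The remaining algebras have $E=0$ and are of type $\tW$, of type $\tS_1$, of type $\tH_1$ with $m=2$, or of type $\tH_1$ with $b\in K^\times a$. These are the algebras listed in (4).
\end{proof}

\end{document}
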